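# A short proof of the injectivity of the genus 2 Kudla–Millson lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Zuffetti proved that the Kudla–Millson lift of vector-valued Siegel cusp forms of genus 2 is injective when the lattice splits off enough hyperbolic planes. We give a short proof of their theorem. A single unfolding shows that a nonzero Fourier coefficient of minimal determinant of a cusp form reappears, up to conjugation and a nonzero factor, as a Fourier coefficient of its lift. The proof extends to other genera and signatures.

## 1. Introduction

Let $U$ denote the hyperbolic plane.

**Theorem 1** (Kiefer–Zuffetti [KZ, Theorem 1.1]). *Let $L=U\oplus U\oplus L^+$ be an even lattice of signature $(b,2)$. Suppose that $L^+\otimes\mathbb Z_p$ splits off two hyperbolic planes for every prime $p$. Then the Kudla–Millson lift $\Lambda$ is injective on the space of genus 2 cusp forms of weight $k=1+b/2$ for the Weil representation of $L$.*

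### Previous work

In genus 1, injectivity theorems are due to Bruinier [B1, B2], Bruinier–Funke [BF], Zuffetti [Z] and Metzler–Zuffetti [MZ], among others. The recent extensions to totally real fields [LZZ] and to unitary groups [Y] also concern genus 1. Theorem 1 is applied in [BZ] to the cohomology of moduli spaces of K3 surfaces.

To my knowledge, the only proof of Theorem 1 is the one in [KZ, §§2–8 and Appendix A]. It unfolds twice, once for each hyperbolic plane. The first unfolding, for the Klingen parabolic, produces non-modular theta functions. These are regrouped into indefinite Jacobi theta functions, whose theory is then developed for the second unfolding. The coefficients of the cusp form are recovered by two inductions and a finite Fourier inversion.

### What is new

The proof below has three steps.

1. Choose a nonzero coefficient $a(\sigma,T)$ of the cusp form $f$ with $\det T$ minimal.
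2. Find a pair of vectors $\lambda$ with invariants $(\sigma,T)$, and a copy of $U\oplus U$ in $L$ orthogonal to $\lambda$ (Lemma 6).
3. Unfold along both hyperbolic planes at once. The $\lambda$-th Fourier coefficient of one component of $\Lambda(f)$ then detects exactly $a(\sigma,T)$ (Proposition 5).

No Jacobi forms, Klingen parabolic, decompositions of polynomials or Bessel functions occur. Step 2 needs neither a local–global principle with congruence conditions nor the surjectivity of $\mathrm O(L)\to\mathrm O(L'/L)$. We take only definitions from [KZ]. The outside inputs are Poisson summation, textbook facts about $\mathrm{Sp}_4(\mathbb Z)$, and two classical facts about genera of lattices that [KZ] also uses.

The same argument gives a more general result.

**Theorem 2.** *Let $n\ge1$, and let $L=U^{\oplus n}\oplus L_0$ be an even lattice of signature $(b,q)$ with $b\ge 3n$. If $L_0\otimes\mathbb Z_p$ splits off $n$ hyperbolic planes for every prime $p$, then the genus $n$ Kudla–Millson lift of $L$ is injective.*

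The case $n=q=2$ is Theorem 1, and the case $n=q=1$ is in [MZ]. The cases with $n\ge2$ and $q\ge3$ appear to be new.

### Sources of the method

Computing Fourier coefficients of a theta lift by a partial Fourier transform along an isotropic subspace (the mixed model) goes back to Piatetski-Shapiro [PS] and Rallis [R]. Pollack [P, §2.3] carries this out adelically for lifts from $\mathrm{Sp}_4$ to $\mathrm{SO}(4,n)$, and Proposition 5 follows the same pattern. Kudla [Ku] uses an isotropic plane for Borcherds products, and [LZZ] uses an isotropic line for the genus 1 lift. The idea of varying the splitting of $L$, and a local version of the pair $\lambda$ in Lemma 6, come from [KZ, §2.1]. Everything we need from these sources is proved below.

## 2. The lift and one of its components

### Notation

Let $L$ be an even lattice of signature $(b,2)$ with $b\ge4$. In Theorem 1 we even have $b\ge6$. Let $L'$ be the dual lattice, $V=L\otimes\mathbb R$ and $k=1+b/2$.

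Pairs $x=(x_1,x_2)\in V^2$ are rows, so $2\times2$ matrices act on them from the right. For $x,y\in V^2$, let $(x,y)$ be the matrix with entries $(x_i,y_j)$, and put $Q(x)=\frac12(x,x)$. For a square matrix $Z$, put $\mathbf e(Z)=\exp(2\pi i\operatorname{tr}Z)$.

Write $\tau=X+iY$ for points of the Siegel half-space $\mathbb H$ of genus 2, and put $d\tau=(\det Y)^{-3}dX\,dY$. Powers of $\det(\tau/i)$ are taken to be positive when $X=0$. We use the following standard facts about $\Gamma=\mathrm{Sp}_4(\mathbb Z)$; see [F].

* $\Gamma$ is generated by $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and the group $\Gamma_\infty$ of matrices $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ with $B$ integral and symmetric.
* $\Gamma$ acts transitively on the Lagrangian planes of $\mathbb Q^4$.
* Siegel's fundamental domain $\mathcal F$ has finite volume. On it, $X$ and $Y^{-1}$ are bounded, and every cusp form is $O(e^{-\delta\operatorname{tr}Y})$ for some $\delta>0$.

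### Cusp forms

Fix a cusp form $f=(f_\sigma)_{\sigma\in(L'/L)^2}$ of weight $k$ for the Weil representation. On the generators, its transformation law reads

$$
f_\sigma(\tau+B)=\mathbf e(Q(\sigma)B)f_\sigma(\tau),\qquad
f_\sigma(-\tau^{-1})=\frac{\det(\tau/i)^k}{|L'/L|}\sum_{\sigma'}\mathbf e(-(\sigma,\sigma'))f_{\sigma'}(\tau).\tag{1}
$$

It has an expansion $f_\sigma(\tau)=\sum_Ta(\sigma,T)\mathbf e(T\tau)$, taken over positive definite $T$ such that $T-Q(\sigma)$ is half-integral. For $x\in (L')^2$ we abbreviate

$$f_x=f_{x+L^2},\qquad a(x)=a(x+L^2,Q(x)).$$

### The lift

A *frame* is an orthogonal basis $e_1,\dots,e_{b+2}$ of $V$ with $(e_\alpha,e_\alpha)=1$ for $\alpha\le b$ and $(e_\alpha,e_\alpha)=-1$ for $\alpha>b$. It determines coordinates $x_j=\sum_\alpha x_{\alpha j}e_\alpha$ and the Gaussian $\varphi_0(x)=\exp(-\pi\sum x_{\alpha j}^2)$. It also determines a point $z=\langle e_{b+1},e_{b+2}\rangle$ of the Grassmannian of negative planes, with tangent space $z^\perp\otimes z$. Let $\omega_{\alpha\nu}$ be the cotangent basis dual to $e_\alpha\otimes e_{b+\nu}$.

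The Kudla–Millson form [KM; KZ, §6.1] is $\mathrm{SO}(V)$-invariant, and its value at $z$ is

$$
\varphi_{\rm KM}=\frac14\prod_{j=1}^2\prod_{\nu=1}^2\left(\sum_{\alpha=1}^b\Big(x_{\alpha j}-\frac1{2\pi}\frac{\partial}{\partial x_{\alpha j}}\Big)\omega_{\alpha\nu}\right)\varphi_0 .\tag{2}
$$

For a Schwartz function $\psi$ on $V^2$, put

$$
\psi_\tau(x)=\mathbf e(Q(x)X)\,\psi(xY^{1/2}),\qquad
I(\psi)=\int_{\mathcal F}(\det Y)^k\sum_{x\in (L')^2}\overline{f_x(\tau)}\,\psi_\tau(x)\,d\tau .\tag{3}
$$

By the bounds on $\mathcal F$, this converges absolutely and is continuous in $\psi$. By definition, the value of $\Lambda(f)$ at $z$ is $\overline{I(\varphi_{\rm KM})}$, with $I$ applied to each coefficient of (2).

Let $\widehat\psi(x)=\int_{V^2}\psi(y)\mathbf e(-(x,y))\,dy$, where $dy=\prod dy_{\alpha j}$. We say that $\psi$ *has weight $k$* if

$$
\psi_{-\tau^{-1}}=\det(\tau/i)^k\,\widehat{\psi_\tau}\qquad\text{for all }\tau\in\mathbb H.\tag{4}
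$$

We use only one coefficient of (2). Given a frame, define

$$
\Delta(x)=\det\begin{pmatrix}x_{31}&x_{32}\\x_{41}&x_{42}\end{pmatrix},\qquad
P(x)=\det\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}\Delta(x),\qquad
\varphi=P\varphi_0 .
$$

If $g$ is an isometry of $V$, then $\varphi\circ g$ is the corresponding function for the frame $(g^{-1}e_\alpha)$.

**Lemma 3.** *For every frame, $\varphi$ has weight $k$. If $\Lambda(f)=0$, then $I(\varphi)=0$.*

*Proof.* Consider the coefficient of $\omega_{11}\wedge\omega_{32}\wedge\omega_{21}\wedge\omega_{42}$ in (2). In each of its terms, the four operators involve four different variables. Each therefore acts as multiplication by $2x_{\alpha j}$, and the coefficient is $4\varphi$. This gives the second claim. The orientation of the frame is irrelevant, because $e_{b+2}\mapsto-e_{b+2}$ does not change $\varphi$.

For the first claim, put $r_\alpha=(x_{\alpha1},x_{\alpha2})$ and $G_\tau(r)=\exp(\pi i\,r\tau r^t)$. Since $P(xA)=(\det A)^2P(x)$, we have

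$$\varphi_\tau(x)=\det Y\cdot P(x)\prod_{\alpha\le b}G_\tau(r_\alpha)\prod_{\alpha>b}G_{-\bar\tau}(r_\alpha).$$

On $\mathbb R^2$ we have $\widehat{G_\tau}=\det(\tau/i)^{-1/2}G_{-\tau^{-1}}$. Differentiating gives $\widehat{\ell G_\tau}(r)=\ell(r\tau^{-1})\widehat{G_\tau}(r)$ for every linear form $\ell$. Now $P$ is linear in each of $r_1,\dots,r_4$, and $\det\operatorname{Im}(-\tau^{-1})=|\det\tau|^{-2}\det Y$. Hence

$$
\widehat{\varphi_\tau}=\det(\tau/i)^{-b/2}(-\det\bar\tau)^{-1}(\det\tau)^{-2}|\det\tau|^2\,\varphi_{-\tau^{-1}}=\det(\tau/i)^{-k}\varphi_{-\tau^{-1}}.\qquad\square
$$

## 3. The unfolding

In this section $L=H\oplus M$ is any splitting with $H\cong U\oplus U$. Choose a basis $u=(u_1,u_2)$, $u'=(u_1',u_2')$ of $H$ such that $(u,u)=(u',u')=0$ and $(u,u')$ is the identity matrix.

**Lemma 4.** *Let $\psi$ be a Schwartz function of weight $k$. For $w=(C,D)$ with $C,D\in\mathbb Z^{2\times2}$, put*

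$$
F_w(\tau)=(\det Y)^k\sum_{v\in (M')^2}\overline{f_v(\tau)}\int_{\mathbb R^{2\times2}}\psi_\tau(v+uR+u'C)\,\mathbf e(RD^t)\,dR .\tag{5}
$$

*Then $\sum_w|F_w|$ is bounded on $\mathcal F$, and*

$$I(\psi)=\sum_w\int_{\mathcal F}F_w\,d\tau,\qquad F_w(\gamma\tau)=F_{w\gamma}(\tau)\quad(\gamma\in\Gamma).$$

*Proof.* We insert characteristics $R,S\in\mathbb R^{2\times2}$ into the integrand of (3):

$$F(\tau;R,S)=(\det Y)^k\sum_{x\in (L')^2}\overline{f_x(\tau)}\,\psi_\tau(x+uR)\,\mathbf e((x,uS)).$$

*Fourier expansion.* Since $u\in L^2$ and $(u,u)=0$, the function $F$ is $\mathbb Z^{2\times2}$-periodic in $R$ and in $S$. Write $x=v+uE+u'C$ with $v\in (M')^2$ and $E,C\in\mathbb Z^{2\times2}$. Then $f_x=f_v$ and $\mathbf e((x,uS))=\mathbf e(SC^t)$. When we compute a Fourier coefficient in $R$, the sum over $E$ turns the integral over the unit cube into an integral over $\mathbb R^{2\times2}$. Thus

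$$
F(\tau;R,S)=\sum_{w=(C,D)}F_w(\tau)\,\mathbf e(SC^t-RD^t)=\sum_wF_w(\tau)\,\mathbf e\big((R,S)Jw^t\big).\tag{6}
$$

*Convergence.* On $\mathcal F$, the matrices $X$ and $Y^{-1}$ are bounded. So each derivative of $\psi_\tau(x)$ in $x$ is bounded by a power of $\operatorname{tr}Y$ times a fixed rapidly decreasing function of $x$. As $f$ decays exponentially, each derivative of $F$ in $(R,S)$ is bounded uniformly for $\tau\in\mathcal F$. Hence the $F_w$ decay rapidly in $w$, uniformly on $\mathcal F$, and $\sum_w|F_w|$ is bounded there. Setting $R=S=0$ in (6) and integrating gives the formula for $I(\psi)$.

*Equivariance.* Since $\gamma J\gamma^t=J$, the last claim follows from (6) once we show that

$$F(\gamma\tau;(R,S))=F(\tau;(R,S)\gamma).\tag{7}$$

It suffices to check this on generators. For integral symmetric $B$ we have

$$\mathbf e(Q(x+uR)B)=\mathbf e(Q(x)B)\,\mathbf e((x,uRB)).$$

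Together with (1), this gives $F(\tau+B;R,S)=F(\tau;R,RB+S)$, which is (7) for $\Gamma_\infty$.

For $J$, put $\chi(x)=\psi_\tau(x+uS)\,\mathbf e(-(x,uR))$. Since $(u,u)=0$, we have $\widehat\chi(x)=\widehat{\psi_\tau}(x+uR)\,\mathbf e((x,uS))$. By (1) and (4), and because the automorphy factors cancel,

$$F(-\tau^{-1};R,S)=(\det Y)^k\sum_\sigma\overline{f_\sigma(\tau)}\cdot\frac1{|L'/L|}\sum_{x\in (L')^2}\mathbf e((x,\sigma))\,\widehat\chi(x).$$

By Poisson summation, the right side equals

$$(\det Y)^k\sum_\sigma\overline{f_\sigma(\tau)}\sum_{x\in\sigma+L^2}\chi(x)=F(\tau;S,-R).$$

This is (7) for $J$. $\square$

Now let $\lambda\in (M')^2$ with $T=Q(\lambda)$ positive definite. Choose a frame with

$$(e_1,e_2)=\frac{u+u'}{\sqrt2},\qquad(e_{b+1},e_{b+2})=\frac{u-u'}{\sqrt2},\qquad\mathbb Re_3+\mathbb Re_4=\mathbb R\lambda_1+\mathbb R\lambda_2,$$

where the first two equations are equalities of pairs. Then $\Delta(\lambda)\ne0$.

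For $\mu\in M_{\mathbb R}^2$ and a real skew-symmetric $2\times2$ matrix $\beta$, define a linear map $g=g_{\mu,\beta}$ of $V$ by

$$gu=u,\qquad gv=v-u\,(\mu,v)\quad(v\in M_{\mathbb R}^2),\qquad gu'=u'+\mu+u\,(\beta-Q(\mu)).$$

Taking inner products shows that $g$ is an isometry. Put

$$\Phi=\iint\mathbf e(-(\mu,\lambda))\;\varphi\circ g_{\mu,\beta}\;d\beta\,d\mu .$$

Here $\beta_{12}$ runs over $[0,1]$, and $\mu$ runs over a fundamental parallelotope of $M^2$, normalized to have volume 1. The number $I(\Phi)$ is the Fourier coefficient mentioned in the introduction. By Lemma 3, $\Phi$ has weight $k$, and $\Lambda(f)=0$ implies $I(\Phi)=0$.

**Proposition 5.** *There is a constant $\kappa>0$, depending only on $k$ and $T$, such that*

$$
I(\Phi)=-\kappa\,\Delta(\lambda)\sum_D|\det D|^{\,b-3}\;\overline{a(\lambda D^{-t})}.\tag{8}
$$

*Here $D$ runs over the nonsingular integral matrices with $\lambda D^{-t}\in (M')^2$, modulo right multiplication by $\mathrm{GL}_2(\mathbb Z)$.*

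*Proof.* Apply Lemma 4 to $\psi=\Phi$. We have

$$g_{\mu,\beta}(v+uR+u'C)=v+\mu C+u'C+u\big(R-(\mu,v)-Q(\mu)C+\beta C\big).$$

After a translation in $R$, the integral in (5) therefore becomes the average over $\mu$ and $\beta$ of

$$
\mathbf e(-\beta CD^t)\;\mathbf e\big((\mu,vD^t-\lambda)+Q(\mu)CD^t\big)\int\varphi_\tau(v+\mu C+uR+u'C)\,\mathbf e(RD^t)\,dR .\tag{9}
$$

*Step 1: the average over $\beta$.* Only the first factor of (9) depends on $\beta$. So $F_w=0$ unless $CD^t$ is symmetric, that is, unless $wJw^t=0$. In that case the rows of $w$ lie in a Lagrangian plane of $\mathbb Q^4$, and the orbit $w\Gamma$ contains an element of the form $(0,D)$.

*Step 2: the average over $\mu$.* For $C=0$, the expression (9) depends on $\mu$ only through the character $\mathbf e((\mu,vD^t-\lambda))$. So only terms with $vD^t=\lambda$ survive. Since $\lambda_1,\lambda_2$ are linearly independent, $F_{(0,D)}=0$ unless $D$ is nonsingular and $v=\lambda D^{-t}$ lies in $(M')^2$.

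*Step 3: the surviving term.* For this $v$, our choice of frame gives

$$\varphi_\tau(v+uR)=\tfrac12\det Y\cdot\det R\;e^{-\pi\operatorname{tr}(RYR^t)}\,\Delta(v)\,\mathbf e(Q(v)\tau).$$

The identity $\int_{\mathbb R}re^{-\pi r^2+2\pi irs}dr=is\,e^{-\pi s^2}$ shows that, for every real matrix $Z$,

$$\int\det R\;e^{-\pi\operatorname{tr}(RR^t)}\,\mathbf e(RZ^t)\,dR=-\det Z\;e^{-\pi\operatorname{tr}(ZZ^t)}.$$

Substituting $R\mapsto RY^{-1/2}$ and taking $Z=DY^{-1/2}$, we obtain

$$
\int\varphi_\tau(v+uR)\,\mathbf e(RD^t)\,dR=-\frac{\det D\cdot\Delta(v)}{2\det Y}\,e^{-\pi\operatorname{tr}(DY^{-1}D^t)}\,\mathbf e(Q(v)\tau).\tag{10}
$$

Since $\det D\cdot\Delta(v)=\Delta(\lambda)$, it follows that

$$F_{(0,D)}(\tau)=-\tfrac12\Delta(\lambda)(\det Y)^{k-1}e^{-\pi\operatorname{tr}(DY^{-1}D^t)}\;\overline{f_v(\tau)}\,\mathbf e(Q(v)\tau).$$

*Step 4: unfolding.* For nonsingular $D$, the stabilizer of $(0,D)$ in $\Gamma$ is $\Gamma_\infty$. The pair $(0,D')$ lies in the same orbit exactly when $D'\in D\,\mathrm{GL}_2(\mathbb Z)$. Lemma 4, which also supplies absolute convergence, now gives

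$$I(\Phi)=\sum_D\ \sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\int_{\mathcal F}F_{(0,D)}(\gamma\tau)\,d\tau=2\sum_D\int_{\Gamma_\infty\backslash\mathbb H}F_{(0,D)}\,d\tau .$$

The factor 2 appears because $-1$ acts trivially on $\mathbb H$ but does not lie in $\Gamma_\infty$.

The integral of $\overline{f_v(\tau)}\,\mathbf e(Q(v)\tau)$ over $X$ modulo 1 is $\overline{a(v)}\,e^{-4\pi\operatorname{tr}(Q(v)Y)}$, and $Q(v)=D^{-1}TD^{-t}$. Finally substitute $Y\mapsto D^tYD$, which has Jacobian $|\det D|^3$. Since $2(k-4)+3=b-3$, we obtain (8) with

$$\kappa=\int_{Y>0}(\det Y)^{k-4}\,e^{-\pi\operatorname{tr}(Y^{-1}+4TY)}\,dY .$$

This integral converges because $T>0$, and its integrand is positive. $\square$

## 4. Proof of Theorem 1

We use two classical facts about nondegenerate lattices.

**(a)** If a lattice $K$ embeds isometrically in $N$ over $\mathbb R$ and over every $\mathbb Z_p$, then $K$ embeds isometrically in some lattice in the genus of $N$ [O, 66:3 and 102:5].

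**(b)** An even indefinite lattice of rank $m\ge3$ whose discriminant group can be generated by $m-2$ elements is unique in its genus [N, Corollary 1.13.3].

Recall also that a unimodular sublattice of an integral lattice is an orthogonal summand.

**Lemma 6.** *Let $L$ be as in Theorem 1. Let $\sigma\in(L'/L)^2$, and let $T$ be positive definite with $T-Q(\sigma)$ half-integral. Then there are a splitting $L=H\oplus M$ with $H\cong U\oplus U$ and a pair $\lambda\in (M')^2$ with $\lambda+L^2=\sigma$ and $Q(\lambda)=T$.*

*Proof.* Let $u,u'$ be a basis as in §3 for the given summand $U\oplus U$. Represent $\sigma$ by a pair $s$ of vectors of $(L^+)'$. The symmetric matrix $2T-(s,s)$ is integral with even diagonal, so it equals $A+A^t$ for some integral matrix $A$. Put

$$\lambda=s+u'+uA .$$

Then $\lambda+L^2=\sigma$ and $Q(\lambda)=T$.

The lattice $N=L\cap\lambda_1^\perp\cap\lambda_2^\perp$ has signature $(b-2,2)$, so it contains $U\oplus U$ over $\mathbb R$. The map

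$$y\longmapsto y-(s_1,y)u_1-(s_2,y)u_2$$

embeds $L^+$ isometrically in $N$. By the hypothesis on $L^+$, the lattice $N$ therefore contains $U\oplus U$ over every $\mathbb Z_p$.

By (a), some lattice in the genus of $N$ contains $U\oplus U$, and hence splits it off. That lattice satisfies the hypotheses of (b), so it is isometric to $N$. Thus $N$ contains a sublattice $H\cong U\oplus U$. Write $L=H\oplus M$. Since $L'=H\oplus M'$ and $\lambda$ is orthogonal to $H$, we have $\lambda\in (M')^2$. $\square$

**Proof of Theorem 1.** Let $f\ne0$. The indices $T$ of its Fourier coefficients are positive definite and have bounded denominators. We can therefore choose $a(\sigma,T)\ne0$ with $\det T$ minimal. Take $H$, $M$ and $\lambda$ from Lemma 6, and apply Proposition 5.

If $|\det D|>1$, then $\det Q(\lambda D^{-t})<\det T$, so $a(\lambda D^{-t})=0$ by minimality. Only the class of $D=1$ remains in (8), and

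$$I(\Phi)=-\kappa\,\Delta(\lambda)\,\overline{a(\sigma,T)}\ne0 .$$

Hence $\Lambda(f)\ne0$. $\blacksquare$

## 5. Proof of Theorem 2

In genus $n$ and signature $(b,q)$, pairs become $n$-tuples, and

$$k=(b+q)/2,\qquad\Gamma=\mathrm{Sp}_{2n}(\mathbb Z),\qquad d\tau=(\det Y)^{-n-1}dX\,dY.$$

Up to a nonzero constant, $\varphi_{\rm KM}$ is given by (2) with $j\le n$ and $\nu\le q$. The factor in front of the sum in (1) becomes $i^{nq}\det(\tau/i)^k|L'/L|^{-n/2}$. Accordingly, we insert the factor $i^{nq}$ on the right of (4). We go through the four ingredients in turn.

*Lemma 3.* Since $b\ge3n$, we can put $\xi_j=e_{n+j}+ie_{2n+j}$ for $1\le j\le n$. Then $(\xi,\xi)=0$. Define

$$P(x)=\det\big((x_{\alpha j})_{\alpha,j\le n}\big)\cdot\det(\xi,x)^{q-1},\qquad\varphi=P\varphi_0 .$$

Evaluate $\varphi_{\rm KM}$ on the $nq$ complex tangent vectors $e_j\otimes e_{b+1}$ and $\xi_j\otimes e_{b+\nu}$, where $j\le n$ and $2\le\nu\le q$. Derivatives in the directions $\xi_j$ annihilate every polynomial in the entries of $(\xi,x)$. So the derivatives again act only on the Gaussian, and the value is a nonzero multiple of $\varphi$. Orientations are irrelevant, since the reflections in $e_1$ and $e_{b+q}$ change $\varphi$ at most by a sign.

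For the same reason, multiplying $(\varphi_0)_\tau$ by $P(x)$ multiplies its Fourier transform by $P(x\tau^{-1})=(\det\tau)^{-q}P(x)$. Hence

$$\widehat{\varphi_\tau}=\det(\tau/i)^{-b/2}\;\overline{\det(\tau/i)^{-q/2}}\;(\det\tau)^{-q}|\det\tau|^q\,\varphi_{-\tau^{-1}}=i^{-nq}\det(\tau/i)^{-k}\varphi_{-\tau^{-1}},$$

so $\varphi$ has weight $k$.

*Lemma 4.* The proof is unchanged, because $i^{nq}$ cancels against its complex conjugate.

*Proposition 5.* Choose a frame whose first $n$ vectors are $(u+u')/\sqrt2$ and whose last $n$ vectors are $(u-u')/\sqrt2$, such that $e_{n+1},\dots,e_{2n}$ span the same space as $\lambda$. Average over all skew-symmetric $\beta$ with entries in $[0,1]$ above the diagonal. Steps 1 and 2 are unchanged. The entries of $v=\lambda D^{-t}$ form a basis of the span of $e_{n+1},\dots,e_{2n}$. So $\det(\xi,v)\ne0$, and the right side of (10) becomes

$$(i/\sqrt2)^n\det D\cdot\det(\xi,v)^{q-1}(\det Y)^{(q-n)/2-1}\,e^{-\pi\operatorname{tr}(DY^{-1}D^t)}\,\mathbf e(Q(v)\tau).$$

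Step 4 then gives $I(\Phi)=\sum_Dc_D\,\overline{a(\lambda D^{-t})}$. Each $c_D$ is a nonzero constant times a convergent integral of a positive function, so $c_D\neq0$.

*Lemma 6.* The proof is unchanged, with $U^{\oplus n}$ and $L_0$ in place of $U\oplus U$ and $L^+$. Now $N$ has signature $(b-n,q)$, so it contains $U^{\oplus n}$ over $\mathbb R$ and has rank at least 3.

For a nonzero coefficient of minimal determinant we obtain $I(\Phi)=c_1\overline{a(\sigma,T)}\ne0$, as in §4. Hence $\Lambda(f)\ne0$. $\blacksquare$

## References

[B1] J. H. Bruinier, *Borcherds products on O(2,l) and Chern classes of Heegner divisors*, Lecture Notes in Math. 1780, Springer, 2002.

[B2] J. H. Bruinier, *On the converse theorem for Borcherds products*, J. Algebra 397 (2014).

[BF] J. H. Bruinier and J. Funke, *On the injectivity of the Kudla–Millson lift and surjectivity of the Borcherds lift*, arXiv:math/0606178.

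[BZ] J. H. Bruinier and R. Zuffetti, *Lefschetz decompositions of Kudla–Millson theta functions*, arXiv:2406.19921.

[F] E. Freitag, *Siegelsche Modulfunktionen*, Springer, 1983.

[KM] S. Kudla and J. Millson, *The theta correspondence and harmonic forms I*, Math. Ann. 274 (1986).

[Ku] S. Kudla, *Another product for a Borcherds form*, arXiv:1402.0443.

[KZ] P. Kiefer and R. Zuffetti, *The Kudla–Millson lift of Siegel cusp forms*, arXiv:2307.15809.

[LZZ] Y. Li, M. Zhang and R. Zuffetti, *An adelic approach to the Kudla–Millson lifts over totally real number fields*, arXiv:2609.12148.

[MZ] I. Metzler and R. Zuffetti, *Injectivity of the genus 1 Kudla–Millson lift on locally symmetric spaces*, arXiv:2312.00572.

[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[O] O. T. O'Meara, *Introduction to quadratic forms*, Springer, 1963.

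[P] A. Pollack, *A quaternionic Saito–Kurokawa lift and cusp forms on $G_2$*, arXiv:1904.10103.

[PS] I. Piatetski-Shapiro, *On the Saito–Kurokawa lifting*, Invent. Math. 71 (1983).

[R] S. Rallis, *On the Howe duality conjecture*, Compositio Math. 51 (1984).

[Y] H. Yao, *The injectivity of the Kudla–Millson lift on unitary Shimura varieties*, arXiv:2611.21692.

[Z] R. Zuffetti, *Unfolding and injectivity of the Kudla–Millson lift of genus 1*, arXiv:2206.05079.
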